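\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\dbb}{\bar\partial_b}
\newcommand{\dbs}{\bar\partial_b^{*}}
\newcommand{\vt}{\vartheta}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Compactness of the complex Green operator]
{Compactness of the complex Green operator\\ via the Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raich and Straube proved that properties $(P_q)$ and $(P_{n-1-q})$ imply
compactness of the complex Green operator $G_q$ on the boundary of a smooth
bounded pseudoconvex domain in $\C^n$. We give a short proof that needs no jump
formula, no $\db$-problem on an annulus and no microlocal analysis. The idea is
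to apply interior compactness to the complex normal derivative of the harmonic
extension of a boundary form. The same tools show that $G_q$ is compact if and
only if the $\db$-Neumann operators $N_q$ and $N_{n-1-q}$ are compact.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain with $C^\infty$
boundary $M$. Throughout, $1\le q\le n-2$ and $q'=n-1-q$. The $\db$-Neumann
operator $N_q$ and the complex Green operator $G_q$ are the inverses of
$\db\db^*+\db^*\db$ on $L^2_{(0,q)}(\Omega)$ and of $\dbb\dbs+\dbs\dbb$ on
$L^2_{(0,q)}(M)$; see \cite{CS}.

Write $\p_j=\p/\p z_j$, and let $\iota_j$ be the adjoint of
$d\bar z_j\wedge{}$, the forms $d\bar z_J$ being orthonormal. Put
\[
H_\lambda(w)=\sum_{j,k}(\p_j\db_k\lambda)\,\langle\iota_jw,\iota_kw\rangle .
\]
The boundary $M$ satisfies $(P_q)$ if for every $K>0$ there is a $C^2$ function
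$\lambda$ on a neighborhood of $M$ such that, on that neighborhood,
$0\le\lambda\le1$ and $H_\lambda(w)\ge K|w|^2$ for all $(0,q)$-forms $w$.

\begin{theorem}\leavevmode
\begin{enumerate}
\item[(a)] If $M$ satisfies $(P_q)$ and $(P_{q'})$, then $G_q$ and $G_{q'}$ are
compact.
\item[(b)] $G_q$ is compact if and only if $N_q$ and $N_{q'}$ are compact.
\end{enumerate}
\end{theorem}

\subsection*{Previous proofs}
Part (a) is the main theorem of Raich and Straube \cite[Theorem 1.4]{RS}. They
use Shaw's jump formula, a compactness theorem for the $\db$-Neumann problem on
a non-pseudoconvex annulus, and Kohn--Nirenberg regularity. They also prove the
``only if'' half of (b) \cite[Theorem 1.1]{RS}, using elliptic regularization
and a theorem of Lax. Their characterization of compactness on locally
convexifiable domains is an immediate consequence of these two results and work
of Fu and Straube.

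Raich \cite{R} extended (a) to CR manifolds of hypersurface type by microlocal
methods. Straube \cite{S} obtained such an extension by reduction to
hypersurfaces. The shortest earlier proof of (a) that I know is due to Khanh,
Pinton and Zampieri \cite{KPZ}. It takes as input a weighted tangential basic
estimate, splits a form in each chart into three microlocal pieces, and treats
the Levi form terms by the sharp G\aa rding arguments of Nicoara \cite{N}. The
``if'' half of (b) was left open in \cite{RS}. Khanh \cite{Kh} proved the
equivalence for a general class of estimates, by Kohn's method \cite{Ko02} of
microlocalization and approximate harmonic extension.

\subsection*{What is new}
The statements are known; the contribution is the proof. Let $U$ be the
ordinary harmonic extension of a boundary form $u$, and let $L$ be the $(1,0)$
normal vector field. The tangential operators do not control $\db U$, which
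contains $\bar LU$. We observe that they do control $\db(LU)$, by the
one-line identity \eqref{key}. So interior compactness in degree $q$ applies to
$LU$. By conjugation, interior compactness in degree $q'$ applies to $\bar LU$.
Finally, $u$ is recovered from $LU+\bar LU$ by solving a Dirichlet problem.

This argument is Section~\ref{core}. It is global and takes place inside
$\Omega$. It replaces the jump formula, the annulus and the regularity theory
of \cite{RS}, and it needs none of the tangential basic estimate,
pseudodifferential calculus or G\aa rding inequality of the later proofs. It is
a proof for boundaries of domains, the setting of \cite{RS}, and does not cover
the abstract CR manifolds of \cite{KPZ}. The idea of relating $M$ to $\Omega$
by harmonic extension is Kohn's. Lemmas~\ref{bdry}, \ref{catlin} and
\ref{shift} are classical, and are proved here so that only the textbook facts
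listed in Section~\ref{prelim} are assumed.

\section{Notation and background}\label{prelim}

``Form of degree $q$'' means $(0,q)$-form. All forms are smooth on
$\overline\Omega$ or on $M$. Scalar operators act on the coefficients with
respect to the $d\bar z_J$. The norms of the Sobolev spaces $W^s(\Omega)$ and
$W^s(M)$ are $\|\cdot\|_s$ and $|\cdot|_s$, with $\|\cdot\|=\|\cdot\|_0$ and
$W^{-1}(\Omega)=W^1_0(\Omega)^*$.

Fix a defining function $\rho$ with $\sum|\p_j\rho|^2=1$ on $M$, and set
\[
\theta=\db\rho,\qquad \iota=\sum(\p_j\rho)\,\iota_j,\qquad
L=\sum(\db_j\rho)\,\p_j,\qquad \vt=-\sum\iota_j\p_j .
\]
Thus $\iota$ is the adjoint of $\theta\wedge{}$, $\vt$ is the formal adjoint of
$\db$, and $L\rho=1$ on $M$. The relations
$\iota_j(d\bar z_k\wedge F)+d\bar z_k\wedge\iota_jF=\delta_{jk}F$ give
\begin{equation}\label{alg}
\db\vt+\vt\db=-\tfrac14\Delta,\qquad
\vt(\theta\wedge F)+\theta\wedge\vt F=-LF+(\text{order zero in }F).
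\end{equation}
A form $u$ on $M$ is \emph{tangential} if $\iota u=0$. The tangential part of
$F$ is $F_t=(F-\theta\wedge\iota F)|_M$, and $\dbb$ is defined by
$\dbb(F_t)=(\db F)_t$. Put
\[
E(F)=\|F\|+\|\db F\|+\|\vt F\|,\qquad
E_s(u)=|u|_s+|\dbb u|_s+|\dbs u|_s .
\]
We work with two properties of forms of degree $q$:
\begin{align*}
(I_q)\quad&\{F:\ \iota F|_M=0,\ E(F)\le1\}
  \text{ is precompact in }L^2(\Omega);\\
(B_q^s)\quad&\{u\text{ tangential}:\ E_s(u)\le1\}
  \text{ is precompact in }W^s(M).
\end{align*}

Besides basic Sobolev space theory, including Rellich's lemma and the trace
theorem \cite[Chapter 4]{T}, we use three facts.

\smallskip\noindent\textbf{Density.}
Smooth forms are dense in the form domains of the two Laplacians, by
Friedrichs' lemma \cite[Lemma 4.3.2 and Appendix D]{CS}. A positive invertible
self-adjoint operator has compact inverse exactly when its form domain embeds
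compactly. Hence
\begin{equation}\label{dict}
N_q\text{ is compact}\iff(I_q),\qquad G_q\text{ is compact}\iff(B^0_q).
\end{equation}

\smallskip\noindent\textbf{The Dirichlet problem} \cite[\S5.1]{T}.
Every $f\in C^\infty(M)$ has a harmonic extension
$Pf\in C^\infty(\overline\Omega)$. The problem $\Delta w=g$, $w|_M=0$ is
likewise solvable in $C^\infty(\overline\Omega)$, and
\begin{equation}\label{dir}
\|F\|_k\approx\|\Delta F\|_{k-2}+|F|_{k-1/2},\qquad k=1,2 .
\end{equation}

\smallskip\noindent\textbf{The Morrey--Kohn--H\"ormander inequality}
\cite[Proposition 4.3.1]{CS}. Let $\varphi\in C^2(\overline\Omega)$ be real and
put $\iota_\varphi=\sum(\p_j\varphi)\iota_j$. Since $\Omega$ is pseudoconvex,
$\iota F|_M=0$ implies
\begin{equation}\label{mkh}
\int_\Omega H_\varphi(F)\,e^{-\varphi}
\le\int_\Omega\bigl(|\db F|^2+|\vt F+\iota_\varphi F|^2\bigr)e^{-\varphi}.
\end{equation}

The next lemma is integration by parts on $M$. The symmetry in (ii) is due to
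Kohn \cite{Ko81} and Koenig \cite{Koe}; see also the appendix of \cite{RS}.

\begin{lemma}\label{bdry}
\textup{(i)} If $U$ extends a tangential form $u$, then on $M$
\[
\theta\wedge\db U=\theta\wedge\dbb u,\qquad \vt U+L(\iota U)=\dbs u .
\]
\textup{(ii)} There is a smooth conjugate-linear bundle isomorphism $\star$
from tangential forms of degree $q$ to those of degree $q'$ such that
$E_s(\star u)\approx E_s(u)$. In particular, $(B^s_q)\iff(B^s_{q'})$.
\end{lemma}

\begin{proof}
Extend all forms smoothly to $\C^n$, and note that the distribution
$\delta(\rho)$ is one half of surface measure on $M$.

(i) The first formula follows from the definition of $\dbb$. For the second,
write $\iota U=\rho W$, so that $W=L(\iota U)$ on $M$. Since
$\rho\,\delta'(\rho)=-\delta(\rho)$,
\[
\vt(\delta(\rho)U)=\delta(\rho)\vt U-\delta'(\rho)\iota U
=\delta(\rho)(\vt U+W).
\]
Pairing with an arbitrary form $V$ gives
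$(\vt U+W,V)_M=(u,\db V)_M=(u,\dbb V_t)_M=(\dbs u,V)_M$.

(ii) In each degree, define the tangential form $\star u$ by
\[
\theta\wedge v\wedge\star u
=\langle v,u\rangle\,d\bar z_1\wedge\dots\wedge d\bar z_n
\]
for all tangential $v$ of the same degree as $u$. This is a conjugate-linear
Hodge star on each fiber, so $\star\star=\pm1$. If $Y$ has degree $n-2$, then
$\db(\delta(\rho)\,\theta\wedge Y)=-\delta(\rho)\,\theta\wedge\db Y$, so the
coefficient of $\theta\wedge\db Y$ has integral zero over $M$. Let $Y$ extend
$v\wedge\star u$, where $v$ is tangential of degree $q-1$. The Leibniz rule
gives $(\dbb v,u)_M=(-1)^q(v,\star^{-1}\dbb{\star u})_M$. Thus
$\dbb{\star u}=\pm{\star\dbs u}$. Replacing $u$ by $\star u$ gives
$\dbs{\star u}=\pm{\star\dbb u}$.
\end{proof}

\section{From the domain to the boundary}\label{core}

Let $U=Pu$, so that $\|U\|_1\approx|u|_{1/2}$. Let $T$ be a first order
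differential operator and $a$ a matrix function, both smooth on
$\overline\Omega$. Then $\Delta(TU)=[\Delta,T]U$ and
$\Delta(aU)=[\Delta,a]U$, and these commutators have orders at most two and
one. So \eqref{dir} gives
\begin{align}
\|TU\|_1&\lesssim|TU|_{1/2}+|u|_{1/2},\label{h1}\\
\|aU-P(au)\|_2&\lesssim|u|_{1/2}.\label{h2}
\end{align}

\begin{lemma}\label{main}
If $u$ is tangential and $U=Pu$, then
$E(LU)+\|\iota LU\|_1\lesssim E_{1/2}(u)$.
\end{lemma}

\begin{proof}
Since $\iota u=0$, \eqref{h2} gives $\|\iota U\|_2\lesssim|u|_{1/2}$. As
$[L,\iota]$ has order zero, it follows that
$\|\iota LU\|_1+|L(\iota U)|_{1/2}\lesssim|u|_{1/2}$. Now
Lemma~\ref{bdry}(i) and \eqref{h1} give
\begin{equation}\label{good}
\|\theta\wedge\db U\|_1+\|\vt U\|_1\lesssim E_{1/2}(u).
\end{equation}
Let $\equiv$ denote equality up to terms of order at most one in $U$. Such
terms have $L^2$ norm $\lesssim|u|_{1/2}$. We have $LU\equiv0$ and
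$\vt LU\equiv L(\vt U)$. By \eqref{alg} and $\Delta U=0$,
\begin{equation}\label{key}
\db LU\;\equiv\;L\db U
\;\equiv\;-\vt(\theta\wedge\db U)-\theta\wedge\vt\db U
\;=\;-\vt(\theta\wedge\db U)+\theta\wedge\db(\vt U).
\end{equation}
By \eqref{good}, both $L(\vt U)$ and the right side of \eqref{key} have $L^2$
norm $\lesssim E_{1/2}(u)$.
\end{proof}

\begin{prop}\label{transfer}
$(I_q)$ and $(I_{q'})$ together imply $(B_q^{1/2})$.
\end{prop}

\begin{proof}
Let $u$ range over the tangential forms of degree $q$ with $E_{1/2}(u)\le1$,
and put $U=Pu$. ``Bounded'' and ``precompact'' refer to the resulting families.
Recall that a family bounded in $W^1(\Omega)$ is precompact in $L^2(\Omega)$.

\emph{$LU$ is precompact in $L^2$.} Put $F=LU-\theta\wedge\iota LU$. Then
$\iota F|_M=0$. By Lemma~\ref{main}, $E(F)$ and $\|F-LU\|_1$ are bounded. The
claim follows from $(I_q)$.

\emph{$\bar LU$ is precompact in $L^2$.} Put $v=\star u$ and $V=Pv$. By
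Lemma~\ref{bdry}(ii) and the previous step in degree $q'$, $LV$ is precompact
in $L^2$. In terms of coefficient vectors, $u=a\bar v$ for a fixed smooth
matrix function $a$, which we extend to $\overline\Omega$. By \eqref{h2}
applied to $\bar v$, $U-a\overline V$ is bounded in $W^2$. Hence
$\bar LU-a\,\overline{LV}$ is bounded in $W^1$, and the claim follows.

Therefore
\begin{equation}\label{rhoU}
\Delta(\rho U)=4LU+4\bar LU+(\Delta\rho)U
\end{equation}
is precompact in $L^2$. On $M$ we have $\rho U=0$ and $L(\rho U)=u$, so the
trace theorem and \eqref{dir} give
\[
|u|_{1/2}\lesssim\|\rho U\|_2\lesssim\|\Delta(\rho U)\| .
\]
Applied to differences, this shows that $u$ is precompact in $W^{1/2}(M)$.
\end{proof}

\begin{remark}
The half-space $\operatorname{Re}z_n<0$ shows why no microlocalization is
needed. If $u$ has frequency $\xi$, with component $\tau$ dual to
$\operatorname{Im}z_n$, then $LU=\frac12(|\xi|+\tau)U$ and
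$\bar LU=\frac12(|\xi|-\tau)U$. Each factor vanishes on one of the two
characteristic rays, so $LU$ and $\bar LU$ do the work of Kohn's positive and
negative microlocal parts.
\end{remark}

\section{Two classical lemmas and the proof of (a)}

\begin{lemma}[Catlin \cite{C}]\label{catlin}
$(P_q)$ implies $(I_q)$.
\end{lemma}

\begin{proof}
Given $K$, multiply the function in $(P_q)$ by a cutoff. This gives
$\lambda\in C^2(\overline\Omega)$ with $0\le\lambda\le1$ and
$H_\lambda(w)\ge K|w|^2$ outside a compact subset of $\Omega$. Choose
$\chi\in C_c^\infty(\Omega)$ equal to $1$ on that subset. Put
$\varphi=e^\lambda/6$. Then $\frac16\le\varphi\le\frac12$, and
\[
H_\varphi(F)=\varphi H_\lambda(F)+\varphi^{-1}|\iota_\varphi F|^2
\ge\varphi H_\lambda(F)+2|\iota_\varphi F|^2 .
\]
If $\iota F|_M=0$, then \eqref{mkh} yields
$\int_\Omega H_\lambda(F)\,\varphi e^{-\varphi}\le2E(F)^2$. Since
$\varphi e^{-\varphi}\ge\frac1{10}$,
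\begin{equation}\label{ce}
\|F\|^2\le 20K^{-1}E(F)^2+C_K\|\chi F\|^2 .
\end{equation}
By \eqref{alg},
$\|\nabla(\chi F)\|^2=4\|\db(\chi F)\|^2+4\|\vt(\chi F)\|^2$. So
$\{\chi F:E(F)\le1\}$ is precompact in $L^2$. Applying \eqref{ce} to
differences, with $K$ arbitrarily large, shows that the set in $(I_q)$ is
totally bounded.
\end{proof}

\begin{lemma}\label{shift}
$(B_q^{-1/2})$, $(B_q^{0})$ and $(B_q^{1/2})$ are equivalent.
\end{lemma}

\begin{proof}
Choose a unitary connection on the tangential forms of each degree. Put
$A=1+\nabla^*\nabla$, $\Lambda=A^{1/4}$ and $D=\dbb+\dbs$. Then $\Lambda$ is a
bijection of the smooth tangential forms of each degree, and
$|u|_{\pm1/2}\approx|\Lambda^{\pm1}u|_0$. It suffices to show that
$\Lambda D\Lambda^{-1}-D$ is bounded on $L^2(M)$. Indeed, its formal adjoint
$\Lambda^{-1}D\Lambda-D$ is then bounded too, so
$E_{\pm1/2}(\Lambda^{\mp1}u)\approx E_0(u)$, and the lemma follows.

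This commutator bound is standard; here is a direct proof. Let
$R_t=(A+t)^{-1}$. Then $\Lambda^{-1}=c\int_0^\infty t^{-1/4}R_t\,dt$ and
$[D,R_t]=R_t[A,D]R_t$. As $A$ has scalar principal part, the differential
operator $[A,D]$ has order at most two, so
$|([A,D]f,g)_M|\lesssim|A^{1/2}f|_0\,|A^{1/2}g|_0$. Hence
\[
\bigl|(\Lambda[D,\Lambda^{-1}]u,v)_M\bigr|
\lesssim\int_0^\infty|A^{1/2}R_tu|_0\;t^{-1/4}|A^{3/4}R_tv|_0\,dt
\lesssim|u|_0\,|v|_0 .
\]
The last step is Cauchy--Schwarz and the spectral theorem: the integrals
$\int_0^\infty\mu(\mu+t)^{-2}dt$ and
$\int_0^\infty t^{-1/2}\mu^{3/2}(\mu+t)^{-2}dt$ are finite and independent of
$\mu>0$.
\end{proof}

\begin{proof}[Proof of part \textup{(a)}]
Lemma~\ref{catlin} gives $(I_q)$ and $(I_{q'})$. Proposition~\ref{transfer}
gives $(B_q^{1/2})$, and Lemma~\ref{shift} gives $(B^0_q)$. By \eqref{dict},
$G_q$ is compact. The hypothesis is symmetric in $q$ and $q'$, so $G_{q'}$ is
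compact as well.
\end{proof}

\section{From the boundary to the domain, and the proof of (b)}

As in \cite{RS}, we apply boundary compactness to the trace of a form. Doing so
in $W^{-1/2}(M)$ gives the conclusion directly in $L^2(\Omega)$, so neither
regularization nor Lax's theorem is needed.

We first record two standard consequences of \eqref{dir}. Let $\p_\nu$ be the
outward unit normal derivative, so that $\p_\nu\rho=2$. Let $Sf=\p_\nu Pf$, and
let $a$ be a smooth matrix function. Then
\begin{equation}\label{dual}
\|Pf\|\approx|f|_{-1/2},\qquad |[a,S]f|_{-1/2}\lesssim|f|_{-1/2}.
\end{equation}
For the first, use Green's formula $(Pf,\Delta w)_\Omega=(f,\p_\nu w)_M$, valid
when $w|_M=0$. Choosing $w$ with $\Delta w=Pf$ gives
$\|Pf\|^2\lesssim|f|_{-1/2}\|Pf\|$. Choosing $w=\rho Pg$ and using
\eqref{rhoU} gives $|(f,g)_M|\lesssim\|Pf\|\,|g|_{1/2}$. For the second, the
identity
\[
[a,S]f=\p_\nu\bigl(aPf-P(af)\bigr)-(\p_\nu a)f
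\]
and \eqref{h2} show that $[a,S]$ is bounded on $W^{1/2}(M)$, for every $a$. By
Green's formula $S$ is symmetric, so $[a,S]$ has formal adjoint $-[a^*,S]$. The
bound on $W^{-1/2}(M)$ follows by duality.

\begin{prop}\label{converse}
$(B_q^{-1/2})$ implies $(I_q)$.
\end{prop}

\begin{proof}
Let $F$ range over the set in $(I_q)$. Then $u=F|_M$ is tangential; put $U=Pu$.
By \eqref{dir} and \eqref{alg},
\[
\|F-U\|_1\lesssim\|\Delta F\|_{-1}\lesssim E(F)\le1 .
\]
So $E(U)$ is bounded, and it suffices to show that $U$ is precompact in $L^2$.

The forms $U$, $\db U$ and $\vt U$ are harmonic. By \eqref{dual}, their
boundary values are bounded in $W^{-1/2}(M)$. Since $\iota U$ vanishes on $M$,
we have there
\[
2L(\iota U)=\p_\nu(\iota U)=[\iota,S]u+(\p_\nu\iota)u ,
\]
and this too is bounded in $W^{-1/2}(M)$, by \eqref{dual}. As
$\dbb u=(\db U)_t$ and $\dbs u=\vt U+L(\iota U)$ on $M$, it follows that
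$E_{-1/2}(u)$ is bounded. By hypothesis $u$ is precompact in $W^{-1/2}(M)$. By
\eqref{dual}, $U$ is precompact in $L^2(\Omega)$.
\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
We use \eqref{dict} and Lemma~\ref{shift} in both directions. If $N_q$ and
$N_{q'}$ are compact, then so is $G_q$, by Proposition~\ref{transfer}. If $G_q$
is compact, then so is $G_{q'}$, by Lemma~\ref{bdry}(ii).
Proposition~\ref{converse}, in degrees $q$ and $q'$, then shows that $N_q$ and
$N_{q'}$ are compact.
\end{proof}

\begin{remark}
Pseudoconvexity was used only in Lemma~\ref{catlin} and to define the inverses
$N_q$ and $G_q$. The equivalence of $(B_q^0)$ with the pair $(I_q)$, $(I_{q'})$
has thus been proved for every smooth bounded domain in $\C^n$.
\end{remark}

\end{document}
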